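\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathsf{U}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\MLu}{\mathcal{ML}(\U)}
\newcommand{\MLp}{\mathcal{ML}(\U^{+})}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathbb{C}}
\newcommand{\cE}{\mathbb{E}}
\newcommand{\cP}{\mathbb{P}}
\newcommand{\cT}{\mathbb{T}}
\newcommand{\dm}[1]{\langle{#1}\rangle}
\newcommand{\bx}[1]{[{#1}]}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\hgt}{\mathrm{ht}}

\title{Separating Modal Definability from Modal Correspondence via Shift Graphs}
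\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare frame definability by a set of modal formulas with definability by one formula. We construct a first-order sentence about one binary relation whose class of frames is modally definable, but is not defined by any single formula, even with the universal modality or in modal team logic. Thus the conditions of the Goldblatt--Thomason theorem do not characterise the first-order sentences that have a modal correspondent. We also construct a modal formula that has a first-order correspondent, although no set of canonical formulas defines the same frames. In fact every axiomatisation of the logic of these frames contains infinitely many non-canonical formulas. Both constructions rest on a colouring theorem for pairs of commuting maps. We then identify the closure condition that does characterise definability by one formula, for basic modal logic, for the positive universal modality, and for team-based logics. Finally, we show that the Goldblatt--Thomason theorem fails on finite frames even for classes given by one first-order sentence.
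\end{abstract}

\section{Introduction}

Modal logic and first-order logic offer two ways of describing a binary relation, and much of modal model theory is concerned with what they have in common. The classical answer is the theorem of Goldblatt and Thomason \cite{GT}. An elementary class of frames is modally definable precisely when generated subframes, disjoint unions and bounded morphic images never lead out of it, and ultrafilter extensions never lead into it. Goranko and Passy \cite{GP} proved a version for the language $\MLu$ with the universal modality. Sano and Virtema \cite{SV} proved one for the fragment $\MLp$ in which this modality is used only positively. They also showed that the principal modal logics with team semantics define the same frame classes as either $\MLp$ or basic modal logic $\ML$.

In all of these theorems a class is defined by a \emph{set} of formulas. Correspondence theory, from Sahlqvist's theorem \cite{Sah} to Chagrova's undecidability theorem \cite{Cha}, is instead about \emph{one} modal formula and \emph{one} first-order sentence. In one direction the difference is harmless: if one modal formula defines an elementary class, then by compactness one first-order sentence defines it. Our first question is the converse. If a first-order sentence defines a modally definable class, does it have a modal correspondent? Compactness does not apply here, since frame validity is a second-order notion.

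Our second question concerns canonicity. Sahlqvist formulas have first-order correspondents and are also canonical. By Fine's theorem \cite{Fine}, the logic of any elementary class is canonical. Can a formula with a first-order correspondent therefore always be replaced by canonical formulas with the same frames? Hodkinson and Venema \cite{HV} discovered that a canonical logic may be \emph{barely canonical}, meaning that each of its axiomatisations has infinitely many non-canonical members. Hughes's logic of reflexive successors \cite{Hug} and the McKinsey--Lemmon logic \cite{GH} are examples. However, the frames of these logics do not form elementary classes.

The closest earlier work is by Kikot \cite{Kik}. He considered ten properties of a class given by a first-order sentence. They include modal definability, definability by one formula, finite axiomatisability of the logic, and axiomatisability by canonical formulas. For sentences of the form $\forall x_0\exists x_1\dots\exists x_n\bigwedge x_iR_\lambda x_j$ he proved that all ten are equivalent. He described it as a fundamental problem to determine which implications hold in general; see also Hodkinson \cite[Problem 6.6 and the discussion following it]{Hod}. Recently van Benthem, ten Cate and Yang \cite{BCY} revisited the Goldblatt--Thomason theorem with finite frames in view, and they too single out the hypothesis that the class be given by one sentence.

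We answer both questions in the negative, for frames with a single relation.
\begin{enumerate}
\item There is a first-order sentence whose class of frames is $\ML$-definable, but is not defined by any one formula of $\ML$, or even of $\MLu$ (Theorem \ref{thm:main} and Corollary \ref{cor:univ}).
\item There is an $\ML$-formula with a first-order correspondent such that the logic of its frames is barely canonical. No set of canonical formulas defines these frames (Theorem \ref{thm:can}).
\end{enumerate}
In Kikot's numbering, (I-ix) does not imply (I-iii), and (I-iii) implies none of (I-iv), (I-v), (I-vii) and (I-viii). The first result shows that definability by one formula requires a further closure condition, which we supply in Theorem \ref{thm:gt}. We also show that a first-order definition cannot take the place of transitivity in the finite Goldblatt--Thomason theorems of \cite{vB93,SV} (Theorem \ref{thm:fin}).

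Modal formulas can say that a graph has no colouring with a given finite number of colours. This idea goes back to Hughes \cite{Hug} and is central in \cite{GHV,HV,Kik}. Such formulas approximate the first-order statement that the graph has a loop. They fail to define it, because a loopless graph may have infinite chromatic number. Our new ingredient is a finite list of Sahlqvist axioms that removes this obstacle. The axioms describe a tower of graphs in which each graph behaves like the line digraph of the next. At the foot of an infinite tower, a loopless graph is $8$-colourable. At the foot of a finite tower, however tall, its chromatic number can be arbitrarily large. The combinatorial tools behind these two facts are classical. They are the logarithmic colour reduction for line digraphs \cite{HE}, in the form given by Cole and Vishkin \cite{CV}, and the shift graphs of Erd\H{o}s and Hajnal \cite{EH}.

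Section \ref{sec:prel} fixes notation and reduces several relations to one. Section \ref{sec:towers} develops towers, and Sections \ref{sec:main} and \ref{sec:can} prove the two main theorems. Sections \ref{sec:gt}--\ref{sec:teams} treat the characterisation theorem, finite frames, and team-based logics.

\section{Modal Logic and Frame Definability}\label{sec:prel}

In this section we collect the definitions and known results that we need. Our general reference is \cite{BRV}.

\subsection{Syntax and semantics}

A \emph{frame} $\fF=(W,R_1,\dots,R_n)$ is a non-empty set with finitely many binary relations. It is \emph{unimodal} if $n=1$. Formulas of $\ML$ are built from a countably infinite set of letters, the Boolean connectives, and a diamond $\dm{R}$ for each relation $R$. The dual box is $\bx{R}$, and in the unimodal case we write $\Diamond$ and $\Box$. For $X\subseteq W$, we denote by $\dm{R}X$ the set of points with an $R$-successor in $X$. We write $\fF\Vdash\varphi$ if $\varphi$ is \emph{valid} in $\fF$, that is, true at every point under every valuation.

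The language $\MLu$ adds formulas $\U\varphi$, saying that $\varphi$ is true at all points. In $\MLp$ the operator $\U$ may occur only positively. Each $\MLp$-formula is valid in the same models as some finite set of \emph{clauses} $\U\psi_1\lor\dots\lor\U\psi_k$ with $\psi_i\in\ML$ \cite[Section 3]{SV}.

\subsection{Definability}

A set $\Gamma$ of formulas \emph{defines} the class of frames in which all its members are valid. A class is \emph{$\LL$-definable} if some set of $\LL$-formulas defines it. It is \emph{elementary} if it consists of the models of a set of first-order sentences with equality, and \emph{basic elementary} if one sentence suffices. A class \emph{reflects ultrafilter extensions} if it contains every frame whose ultrafilter extension it contains. It \emph{reflects finitely generated subframes} if it contains every frame all of whose finitely generated subframes it contains.

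\begin{theorem}[\cite{GT,SV}]\label{thm:old}
Let $\cC$ be an elementary class of unimodal frames.
\begin{enumerate}
\item $\cC$ is $\ML$-definable iff it is closed under generated subframes, bounded morphic images and disjoint unions, and reflects ultrafilter extensions.
\item $\cC$ is $\MLp$-definable iff the same holds with reflection of finitely generated subframes in place of closure under disjoint unions.
\end{enumerate}
\end{theorem}

The set of $\ML$-formulas valid in all frames of $\cC$ is denoted by $\Log(\cC)$. We write $\Gamma\vdash\varphi$ if $\varphi$ belongs to the least normal modal logic containing $\Gamma$, and we say that $\Gamma$ \emph{axiomatises} this logic.

\subsection{General frames and canonicity}

A \emph{general frame} $(\fF,A)$ consists of a frame and a Boolean algebra $A$ of subsets of its domain that is closed under the operations $\dm{R}$. The members of $A$, and valuations with values in $A$, are called \emph{admissible}. Validity in $(\fF,A)$ refers to admissible valuations only. General frames can be regarded as the models of a two-sorted first-order theory, and validity of a formula is then a first-order property. Hence compactness, the L\"owenheim--Skolem theorem and \L o\'s's theorem apply to them.

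The frame $A_+$ consists of the ultrafilters of $A$, where $uRv$ iff $\dm{R}X\in u$ for all $X\in v$. For $X\in A$ put $\widehat X=\{u\in A_+\mid X\in u\}$, and for an admissible valuation $V$ put $\widehat V(p)=\widehat{V(p)}$.

\begin{proposition}[{see \cite[Chapter 5]{BRV}}]\label{prop:gen}
Let $(\fF,A)$ be a general frame.
\begin{enumerate}
\item If $\varphi\in\MLu$ has the truth set $X$ under an admissible valuation $V$, then it has the truth set $\widehat X$ in $(A_+,\widehat V)$. So formulas valid in $A_+$ are valid in $(\fF,A)$.
\item Every Sahlqvist formula valid in $(\fF,A)$ is valid in $A_+$.
\item For $\ML$-formulas, $\Gamma\vdash\varphi$ iff every general frame that validates $\Gamma$ validates $\varphi$.
\end{enumerate}
\end{proposition}

The case of $\U$ in item 1 holds because $X$ is empty iff $\widehat X$ is empty.

We call $\varphi\in\ML$ \emph{canonical} if $(\fF,A)\Vdash\varphi$ implies $A_+\Vdash\varphi$ whenever $A$ is countable. This is equivalent to the validity of $\varphi$ in the canonical frame of the logic it axiomatises; see \cite[Lemma 4.2]{GH}. Our negative results also hold for the stronger notion in which $A$ is arbitrary. Recall that a set of canonical formulas axiomatises the logic of the class that it defines.

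\subsection{Reduction to one relation}

Our examples are easiest to describe with several relations. We transfer them to unimodal frames by a variant of Thomason's simulation \cite{Tho,KW}. Fix $n\geq1$ and define the letterless formulas
\[
d_0=\Box\bot,\qquad d_{i+1}=\Diamond\top\land\Box d_i,\qquad \mu=\Diamond d_0\land\neg d_1 .
\]

\begin{definition}
For a unimodal frame $\fG=(W,R)$, the structure $\fG^\circ$ consists of the points where $\mu$ is true. For $1\le i\le n$, we let $wR_iv$ hold in $\fG^\circ$ iff $wRuRv$ for some $u\in W$ at which $\neg\mu\land\Diamond d_i$ is true. For a class $\cC$ of frames with $n$ relations, put
\[
\cC^\circ=\{\fG\mid \fG^\circ\text{ is empty or belongs to }\cC\}.
\]
\end{definition}

Classes are always assumed to be closed under isomorphism.

\begin{lemma}\label{lem:sim}
There are translations $\varphi\mapsto\varphi^\circ$ from $\ML$ with $n$ diamonds to unimodal $\ML$, and $\psi\mapsto\psi^\flat$ in the opposite direction, such that the following hold for every class $\cC$.
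\begin{enumerate}
\item If $\cC$ is basic elementary, so is $\cC^\circ$. If $\Gamma$ defines $\cC$, then $\Gamma^\circ$ defines $\cC^\circ$.
\item If $\Delta$ defines $\cC^\circ$, then $\Delta^\flat$ defines $\cC$.
\item If $\Delta$ axiomatises $\Log(\cC^\circ)$, then $\Delta^\flat$ axiomatises $\Log(\cC)$.
\item If $\psi$ is canonical, so is $\psi^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi^\circ$ be $\mu\to\varphi'$, where $\varphi'$ arises by recursively replacing each $\dm{R_i}\xi$ with $\Diamond(\neg\mu\land\Diamond d_i\land\Diamond(\mu\land\xi'))$. Then $\fG\Vdash\varphi^\circ$ iff $\fG^\circ$ is empty or validates $\varphi$. Since $\fG^\circ$ is uniformly first-order definable in $\fG$, item 1 follows.

Given $\fF=(W,R_1,\dots,R_n)$, let $\fF^\bullet$ be the unimodal frame on $(W\times\{0,\dots,n\})\cup Z$, where $Z=\{z_0,\dots,z_n\}$, with the arrows
\begin{align*}
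&(w,0)\to(w,i)\quad\text{and}\quad (w,i)\to z_i &&(0\le i\le n),\\
&(w,i)\to(v,0)\text{ whenever }wR_iv,\quad\text{and}\quad z_i\to z_{i-1}&&(1\le i\le n).
\end{align*}
Here $\mu$ is true exactly on $W\times\{0\}$. No $d_i$ is true at these points, because they are reflexive, and $d_i$ is true at $z_j$ iff $i=j$. Therefore $(\fF^\bullet)^\circ\cong\fF$. For a general frame $(\fF,A)$, let $A^\bullet$ consist of the sets $Y$ all of whose layers $\{w\mid(w,i)\in Y\}$ are in $A$. Then $(\fF^\bullet,A^\bullet)$ is a general frame, and it validates $\varphi^\circ$ iff $(\fF,A)$ validates $\varphi$.

Let $\psi$ be unimodal, and let $\nu$ be one of the finitely many valuations of its letters on the generated subframe $Z$. For a subformula $\xi$, let $\xi[\nu,i]$ be $\top$ or $\bot$ according to the truth value of $\xi$ at $z_i$. Define formulas $\xi^\nu_i$ by taking a new letter $p^i$ for $p^\nu_i$, commuting with the Boolean connectives, and setting
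\[
(\Diamond\xi)^\nu_0=\xi[\nu,0]\lor\bigvee_{j=0}^n\xi^\nu_j,\qquad
(\Diamond\xi)^\nu_i=\xi[\nu,i]\lor\dm{R_i}\xi^\nu_0\quad(i\geq1).
\]
Consider a valuation on $\fF^\bullet$ that agrees with $\nu$ on $Z$, and interpret $p^i$ in $\fF$ by the $i$-th layer of $p$. By induction, $\xi$ is true at $(w,i)$ iff $\xi^\nu_i$ is true at $w$. Hence $\psi^\flat=\bigwedge_{\nu,i}(\psi^\nu_i\land\psi[\nu,i])$ satisfies
\begin{equation}\label{eq:flat}
(\fF^\bullet,A^\bullet)\Vdash\psi\quad\text{iff}\quad(\fF,A)\Vdash\psi^\flat .
\end{equation}
In particular, $\fF^\bullet\Vdash\psi$ iff $\fF\Vdash\psi^\flat$. As $\fF\in\cC$ iff $\fF^\bullet\in\cC^\circ$, we obtain item 2 and the inclusion $\Delta^\flat\subseteq\Log(\cC)$ in item 3. If $(\fF,A)\Vdash\Delta^\flat$ and $\varphi\in\Log(\cC)$, then $(\fF^\bullet,A^\bullet)$ validates $\Log(\cC^\circ)$, which contains $\varphi^\circ$. So $(\fF,A)\Vdash\varphi$, and item 3 follows by Proposition \ref{prop:gen}.

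Finally, an ultrafilter of $A^\bullet$ is either given by a point of $Z$ or is an ultrafilter of $A$ placed on one layer. This identification is an isomorphism $(A^\bullet)_+\cong(A_+)^\bullet$. Since $A^\bullet$ is countable when $A$ is, item 4 follows from \eqref{eq:flat}.
\end{proof}

\section{Towers and Their Colourings}\label{sec:towers}

In this section we introduce the frames on which both main theorems are based, and we compare their colourings at finite and infinite height.

\subsection{Towers}

When a relation $s$ is a partial function, we write $sx$ for its value at $x$. An equation or relation between such terms includes the claim that they are defined.

\begin{definition}
A \emph{tower} is a frame $(W,\approx,s,t,r)$ with the following properties.
\begin{itemize}
\item[(T1)] $\approx$ is an equivalence relation. Its classes are called \emph{levels}.
\item[(T2)] $s$ and $t$ are partial functions with a common domain $D$.
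\item[(T3)] $r$ is the converse of $s$.
\item[(T4)] If $x\in D$ and $x\approx y$, then $sx\approx ty$.
\item[(T5)] If $sx\approx sy$, then $x\approx y$.
\item[(T6)] If $tsx$ is defined, then $stx=tsx$.
\item[(T7)] If $a\approx sx$ and $ta=sb$, then some $y\approx x$ satisfies $sy=a$ and $ty=b$.
\end{itemize}
\end{definition}

The class of towers is defined by the conjunction $\theta$ of the following Sahlqvist formulas. Each correspondence is checked by interpreting the letters as singletons.
\[
\begin{array}{ll}
\text{(T1)}& p\to\dm{\approx}p,\qquad \dm{\approx}p\to\bx{\approx}\dm{\approx}p\\
\text{(T2)}& \dm{s}p\to\bx{s}p,\qquad \dm{t}p\to\bx{t}p,\qquad \dm{s}\top\leftrightarrow\dm{t}\top\\
\text{(T3)}& p\to\bx{s}\dm{r}p,\qquad p\to\bx{r}\dm{s}p\\
\text{(T4)}& \dm{s}p\to\bx{\approx}\dm{t}\dm{\approx}p\\
\text{(T5)}& \dm{s}\dm{\approx}\dm{r}p\to\dm{\approx}p\\
\text{(T6)}& \dm{s}\dm{t}p\to\dm{t}\dm{s}p\\
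\text{(T7)}& \dm{s}\dm{\approx}(p\land\dm{t}\dm{r}q)\to\dm{\approx}(\dm{s}p\land\dm{t}q)
\end{array}
\]

By (T4), $D$ is a union of levels, and $s$ and $t$ map each level in $D$ into one and the same level. The \emph{height} $\hgt(x)\in\omega\cup\{\infty\}$ is the supremum of those $j$ for which $s^jx$ is defined. It is constant on levels, and $\hgt(x)=\hgt(sx)+1=\hgt(tx)+1$ for $x\in D$.

We think of $y\in D$ as an edge with source $sy$ and target $ty$, and we call $y$ a \emph{loop} if $sy=ty$. A function $f$ \emph{separates} a set $Y\subseteq D$ if $f(sy)\neq f(ty)$ for all $y\in Y$. For loopless $Y$, the \emph{chromatic number} $\chi(Y)$ is the least number of values taken by such a function. An \emph{$m$-bit colouring} is a function $W\to\{0,1\}^m$. We identify it with a valuation of the letters $p_1,\dots,p_m$. Define
\[
\kappa_m=\dm{\approx}\bigwedge_{i=1}^m\big(\dm{s}p_i\leftrightarrow\dm{t}p_i\big).
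\]
Under a given $m$-bit colouring, $\kappa_m$ is true at $x\in D$ iff the colouring does not separate the level of $x$. Thus a loop in this level makes every $\kappa_m$ true at $x$. Note also that $\kappa_{m+1}\to\kappa_m$ is valid in all frames.

\subsection{Levels of infinite height}

The next theorem is the key to both constructions. At infinite height, the single formula $\kappa_3$ already forces a loop.

\begin{theorem}[Colouring theorem]\label{thm:col}
Let $x$ be a point of infinite height in a tower. If the level of $x$ contains no loop, then some $3$-bit colouring separates it.
\end{theorem}

\begin{proof}
Let $L_j$ be the level of $s^jx$. Then $L_j\subseteq D$, and $s$ and $t$ map $L_j$ into $L_{j+1}$. Suppose that $a\in L_{j+1}$ is a loop. Applying (T7) to $s^jx$ with $b=a$, we find $y\in L_j$ with $sy=a=ty$. So a loop in $L_{j+1}$ yields a loop in $L_j$. Consequently no $L_j$ contains a loop.

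By the de Bruijn--Erd\H{o}s theorem \cite{BE}, a graph is $8$-colourable if all its finite subgraphs are. It therefore suffices to prove $\chi(Y_0)\le8$ for each finite non-empty $Y_0\subseteq L_0$. Put $Y_{j+1}=s[Y_j]\cup t[Y_j]\subseteq L_{j+1}$. The identity map on $Y_{j+1}$ separates $Y_j$, so
\begin{equation}\label{eq:size}
\chi(Y_j)\le|Y_{j+1}|\le2^{j+1}|Y_0|.
\end{equation}

Next we apply the colour reduction of \cite{CV} to show that
\begin{equation}\label{eq:cv}
\chi(Y_{j+1})\le2^m\quad\text{implies}\quad\chi(Y_j)\le2m .
\end{equation}
Let $f\colon Y_{j+2}\to\{0,1\}^m$ separate $Y_{j+1}$. For $a\in Y_{j+1}$, choose a coordinate $i$ in which $f(sa)$ and $f(ta)$ differ, and put $g(a)=(i,f(sa)_i)$. Suppose that $g(sy)=g(ty)=(i,e)$ for some $y\in Y_j$. From $g(sy)=(i,e)$ we get $f(tsy)_i=1-e$. From $g(ty)=(i,e)$ we get $f(sty)_i=e$. This contradicts (T6). Thus $g$ separates $Y_j$, which proves \eqref{eq:cv}.

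Assume that $\chi(Y_0)>8$. Put $m_0=4$ and $m_{j+1}=2^{m_j-1}$. By \eqref{eq:cv} and induction, $\chi(Y_j)>2m_j$ for every $j$. The sequence $m_j=4,8,128,2^{127},\dots$ grows faster than any exponential function of $j$, contrary to \eqref{eq:size}.
\end{proof}

The colouring just obtained need not be admissible in a given general frame. For general frames we use the following lemma, which requires all of the formulas $\kappa_m$.

\begin{lemma}\label{lem:loop}
Let $(\fF,A)$ be a general frame that validates $\theta$, possibly with further relations, and let $u\in A_+$. Suppose that $\dm{s}\top$ and all $\kappa_m$ are true at $u$ under $\widehat V$ for every admissible $V$. Then the level of $u$ in $A_+$ contains a loop.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:gen}, $A_+$ satisfies (T1)--(T7). For $X\in A$, let $E_X\in A$ be the set of points that lie in both or neither of $\dm{s}X$ and $\dm{t}X$. The hypothesis gives $\dm{\approx}(E_{X_1}\cap\dots\cap E_{X_m})\in u$ for all $X_1,\dots,X_m\in A$. Hence the family
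\[
\{E_X\mid X\in A\}\cup\{Y\in A\mid\bx{\approx}Y\in u\}
\]
has the finite intersection property. An ultrafilter $v$ extending it satisfies $u\approx v$, so $sv$ and $tv$ are defined. For each $X\in A$ we have $E_X\in v$, and therefore $X\in sv$ iff $X\in tv$. Thus $sv=tv$.
\end{proof}

\subsection{Shift towers}

Let $M\geq n\geq2$. Take as points the strictly increasing sequences over $\{1,\dots,M\}$ of lengths $1,\dots,n$, and let $x\approx y$ mean that $x$ and $y$ have the same length. On sequences of length at least $2$, let $s$ delete the last entry and let $t$ delete the first. Let $r$ be the converse of $s$. Conditions (T1)--(T6) are immediate. For (T7), obtain $y$ by appending the last entry of $b$ to $a$. We call this frame a \emph{shift tower}, and the level of sequences of length $n$ its \emph{base}. It has no loops, and its base has height $n-1$.

\begin{lemma}\label{lem:shift}
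For all $n,k\geq2$ there is a shift tower $\fS(n,k)$ whose base has height $n-1$ and chromatic number exactly $k$. Each of its levels in $D$ has chromatic number at least $k$.
\end{lemma}

\begin{proof}
Fix $n$ and let $M$ vary. For $M=n$ the base has one element and chromatic number $2$. Passing from $M$ to $M+1$ raises the chromatic number by at most one. Indeed, $M+1$ never occurs in a source $sy$, so all sequences containing it can be given one new colour. By Ramsey's theorem the chromatic number is unbounded: for any fixed number of colours and large $M$, every colouring of the $(n-1)$-element subsets of $\{1,\dots,M\}$ has a homogeneous set $y$ of size $n$, and then $sy$ and $ty$ have the same colour. So the value $k$ is attained.

If $f$ separates the level of sequences of length $j$, where $2\le j<n$, then by (T6) the function $f\circ s$ separates the level of sequences of length $j+1$. This gives the last claim.
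\end{proof}

\section{A Modally Definable Sentence with No Modal Correspondent}\label{sec:main}

We would like to require a loop in certain marked levels. Theorem \ref{thm:col} lets us express this modally when the level has infinite height. We therefore add structure that rules out loops in marked levels of finite height. The idea is to colour the vertices of a marked level properly, using the heights below its own as colours.

\begin{definition}
A \emph{painted tower} is a tower with two further relations $c$ and $\prec$ that satisfy the conditions below. A point $x$ is \emph{marked} if $csx$ is defined.
\begin{itemize}
\item[(P1)] $c$ is a partial function.
\item[(P2)] If $x\prec y$, then $sx\approx y$ or $sx\prec y$.
\item[(P3)] If $x$ is marked and $x\approx y$, then $csy$ and $cty$ are defined.
\item[(P4)] If $x$ is marked, then $x\prec csx$.
\item[(P5)] If $csx$ and $ctx$ are defined, then $csx\prec ctx$ or $ctx\prec csx$.
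\end{itemize}
Let $\cP$ be the class of painted towers in which the level of every marked point contains a loop.
\end{definition}

Clearly $\cP$ is basic elementary. The formula $\beta=\dm{s}\dm{c}\top$ is true exactly at the marked points. Over towers, (P1)--(P5) are defined by the conjunction $\pi$ of the following Sahlqvist formulas.
\[
\begin{array}{ll}
\text{(P1)}& \dm{c}p\to\bx{c}p\\
\text{(P2)}& \dm{\prec}p\to\dm{s}(\dm{\approx}p\lor\dm{\prec}p)\\
\text{(P3)}& \beta\to\bx{\approx}(\beta\land\dm{t}\dm{c}\top)\\
\text{(P4)}& \dm{s}\dm{c}p\to\dm{\prec}p\\
\text{(P5)}& (\dm{s}\dm{c}p\land\dm{t}\dm{c}q)\to(\dm{s}\dm{c}\dm{\prec}q\lor\dm{t}\dm{c}\dm{\prec}p)
\end{array}
\]
Define
\[
\Gamma_\cP=\{\theta,\pi\}\cup\{\beta\to\dm{s}^m\top\mid m\geq1\}\cup\{\beta\to\kappa_m\mid m\geq1\}.
\]

\begin{lemma}\label{lem:Pdef}
The set $\Gamma_\cP$ defines $\cP$.
\end{lemma}

\begin{proof}
We first observe that in a painted tower
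\begin{equation}\label{eq:ht}
x\prec y\ \text{ and }\ \hgt(x)<\infty\quad\text{imply}\quad\hgt(y)<\hgt(x).
\end{equation}
This follows by induction on $\hgt(x)$. By (P2), $sx$ is defined. Either $sx\approx y$, in which case $\hgt(y)=\hgt(sx)$, or $sx\prec y$, in which case the induction hypothesis gives $\hgt(y)<\hgt(sx)$.

Let $x$ be a marked point of a frame in $\cP$, and let $y\approx x$ be a loop. Then every $\kappa_m$ is true at $x$ under every valuation. By (P3), the point $z=csy=cty$ is defined. We have $z\prec z$ by (P5), so $\hgt(z)=\infty$ by \eqref{eq:ht}. We have $y\prec z$ by (P4), so $\hgt(x)=\hgt(y)=\infty$, again by \eqref{eq:ht}. Thus the frame validates $\Gamma_\cP$.

Conversely, a frame that validates $\Gamma_\cP$ is a painted tower. Each marked point has infinite height, and no $3$-bit colouring separates its level. By Theorem \ref{thm:col}, the level contains a loop.
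\end{proof}

\begin{lemma}\label{lem:Pax}
The set $\Gamma_\cP$ axiomatises $\Log(\cP)$.
\end{lemma}

\begin{proof}
We have $\Gamma_\cP\subseteq\Log(\cP)$ by Lemma \ref{lem:Pdef}. Let $(\fF,A)$ validate $\Gamma_\cP$. Since $\theta$ and $\pi$ are Sahlqvist formulas, $A_+$ is a painted tower. All members of $\Gamma_\cP$ are true throughout $A_+$ under each valuation $\widehat V$. So Lemma \ref{lem:loop} applies to every marked point of $A_+$, and $A_+\in\cP$. It follows that $(\fF,A)$ validates $\Log(\cP)$. Proposition \ref{prop:gen}(3) now gives the claim.
\end{proof}

\begin{lemma}\label{lem:Pfin}
Every finite subset of $\Gamma_\cP$ is valid in some finite frame outside $\cP$.
\end{lemma}

\begin{proof}
Let $n\geq3$ and consider $\fS(n,n-1)$. Choose a function $f$ from the sequences of length $n-1$ to $\{1,\dots,n-1\}$ that separates the base. Define $c$ on exactly these sequences by $ca=(1,2,\dots,f(a))$. Let $x\prec y$ hold iff $x$ is longer than $y$.

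The marked points are those of the base, and (P1)--(P4) are clear. Condition (P5) holds because $csx$ and $ctx$ have different lengths. As there are no loops, this painted tower is not in $\cP$. It validates $\beta\to\dm{s}^m\top$ and $\beta\to\kappa_m$ whenever $2^m<n-1$. It remains to take $n$ large enough.
\end{proof}

\begin{theorem}\label{thm:main}
There is a basic elementary class of unimodal frames that is $\ML$-definable but is not defined by any single $\ML$-formula.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:sim} and \ref{lem:Pdef}, the class $\cP^\circ$ is basic elementary and $\ML$-definable. Suppose that one formula $\psi$ defines it. Then $\psi^\flat$ defines $\cP$. By Lemma \ref{lem:Pax}, $\psi^\flat$ is derivable from a finite subset of $\Gamma_\cP$. By Lemma \ref{lem:Pfin}, it is then valid in a frame outside $\cP$, a contradiction.
\end{proof}

The proof of Lemma \ref{lem:Pdef} shows a little more: $\cP^\circ$ is defined by one formula in three letters together with a set of letterless formulas.

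\section{Correspondence without Canonicity}\label{sec:can}

We now turn to our second question. A tower is \emph{total} if $D=W$, so that all its points have infinite height.

\begin{definition}
Let $\cT$ be the class of total towers in which every level contains a loop. Put $\lambda_m=\theta\land\dm{s}\top\land\kappa_m$.
\end{definition}

\begin{lemma}\label{lem:T}
The class $\cT$ is basic elementary and is defined by $\lambda_3$. The set $\{\lambda_m\mid m\geq1\}$ axiomatises $\Log(\cT)$.
\end{lemma}

\begin{proof}
The definition of $\cT$ is a first-order sentence, and every $\lambda_m$ is valid in $\cT$. A frame that validates $\lambda_3$ belongs to $\cT$ by Theorem \ref{thm:col}. If a general frame $(\fF,A)$ validates all $\lambda_m$, then $A_+\in\cT$ by Lemma \ref{lem:loop}, so $(\fF,A)$ validates $\Log(\cT)$.
\end{proof}

The next lemma provides a tower with two parts whose admissible chromatic numbers are finite and can be prescribed separately.

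\begin{lemma}\label{lem:two}
Let $k\geq l\geq1$. There are a general frame $(\fF,A)$ on a total tower, with $A$ countable, a set $P\in A$ and a point $x$ such that:
\begin{itemize}
\item[(a)] For each $y\in D$, either all or none of $y,sy,ty$ lie in $P$.
\item[(b)] For each level $L\subseteq D$, no admissible $k$-bit colouring separates $L$, and no admissible $l$-bit colouring separates $L\setminus P$.
\item[(c)] For the level $L$ of $x$, some admissible $(k+1)$-bit colouring separates $L$, and some admissible $(l+1)$-bit colouring separates $L\setminus P$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\geq2$, take disjoint copies of $\fS(n,2^k+1)$ and $\fS(n,2^l+1)$. Enlarge $\approx$ so that all sequences of the same length, from either copy, form one level. The result is a tower; in (T7), the equation $ta=sb$ puts $a$ and $b$ in the same copy. Let all sets be admissible, let $P$ be the first copy, and let $x$ be a sequence of length $n$. Then (a)--(c) hold by Lemma \ref{lem:shift}, and $\hgt(x)=n-1$.

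The tower axioms and (a)--(c) are first-order statements about $(\fF,A,P,x)$. By compactness and the L\"owenheim--Skolem theorem, they hold in a countable general frame in which $\hgt(x)=\infty$. The points of infinite height form a generated subframe, which is a total tower. Restricting $P$ and all admissible sets to this subframe preserves (a)--(c).
\end{proof}

\begin{proposition}\label{prop:bare}
Every axiomatisation of $\Log(\cT)$ contains infinitely many non-canonical formulas.
\end{proposition}

\begin{proof}
Suppose that $\Log(\cT)$ is axiomatised by one formula $\psi$ together with a set $\Sigma$ of canonical formulas. We begin with three choices, following the pattern of \cite{HV,GH}. By Lemma \ref{lem:T}, there is $l\geq2$ with $\lambda_l\vdash\psi$. There is a finite $\Sigma_0\subseteq\Sigma$ with
\begin{equation}\label{eq:der}
\Sigma_0\cup\{\psi\}\vdash\kappa_{l+1}.
\end{equation}
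Finally there is $k\geq l$ such that $\lambda_k$ derives every member of $\Sigma_0$. We will construct a general frame that validates $\Sigma_0$ and $\lambda_l$ but refutes $\kappa_{l+1}$. This contradicts \eqref{eq:der}.

Take $(\fF,A)$, $P$ and $x$ from Lemma \ref{lem:two}. By (b), $(\fF,A)$ validates $\lambda_k$, and hence $\Sigma_0$. Therefore $A_+$ is a total tower that validates $\Sigma_0$. Conditions (a)--(c) say that certain modal formulas are true, everywhere or at $x$, under admissible valuations. By Proposition \ref{prop:gen}(1) they also hold in $A_+$, with the sets $\widehat X$ as admissible sets, with $\widehat P$ in place of $P$, and with $u=\{X\in A\mid x\in X\}$ in place of $x$.

For a level $L$ of $A_+$, write $L^-=L\setminus\widehat P$. Define
\[
B=\{Y\subseteq A_+\mid\text{for every level $L$ there is $X\in A$ with }Y\cap L^-=\widehat X\cap L^-\}.
\]
Thus the members of $B$ are unrestricted on $\widehat P$. Clearly $B$ is a Boolean algebra. It contains every union of levels, so it is closed under $\dm{\approx}$. Let $R$ be one of $s,t,r$, and let $L$ be a level. By (a) and (T3)--(T5), there is a level $K$ such that all $R$-successors of points of $L^-$ lie in $K^-$. If $Y$ agrees with $\widehat X$ on $K^-$, then $\dm{R}Y$ agrees with $\dm{R}\widehat X=\widehat{\dm{R}X}$ on $L^-$. Hence $(A_+,B)$ is a general frame. It validates $\Sigma_0$, $\theta$ and $\dm{s}\top$, because $A_+$ does.

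Next, $(A_+,B)$ validates $\kappa_l$. Indeed, suppose that an $l$-bit colouring from $B$ separates a level $L$. Let $K$ be the level into which $s$ and $t$ map $L$. On $K^-$ the colouring agrees with one given by sets $\widehat X_1,\dots,\widehat X_l$. The latter colouring then separates $L^-$, contrary to (b).

Finally, let $L$ be the level of $u$. By the first half of (c), it contains no loop. By Theorem \ref{thm:col}, and since $l+1\geq3$, some $(l+1)$-bit colouring $f$ separates $L$. By the second half of (c), some colouring $g$ given by sets $\widehat X_1,\dots,\widehat X_{l+1}$ separates $L^-$. The colouring that equals $f$ on $\widehat P$ and $g$ elsewhere is admissible for $B$, and by (a) it separates $L$. So $(A_+,B)$ refutes $\kappa_{l+1}$, as required.
\end{proof}

\begin{theorem}\label{thm:can}
There is a class of unimodal frames that is defined by one first-order sentence and by one $\ML$-formula, and whose logic is barely canonical. In particular, this logic is not finitely axiomatisable, and no set of canonical formulas defines the class.
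\end{theorem}

\begin{proof}
By Lemmas \ref{lem:sim} and \ref{lem:T}, the class $\cT^\circ$ is basic elementary and is defined by $\lambda_3^\circ$. Its logic is canonical by Fine's theorem \cite{Fine}. Suppose that $\Delta$ axiomatises this logic and has only finitely many non-canonical members. By Lemma \ref{lem:sim}, $\Delta^\flat$ is an axiomatisation of $\Log(\cT)$ with the same property, contrary to Proposition \ref{prop:bare}. A set of canonical formulas defining $\cT^\circ$ would axiomatise its logic, so there is no such set.
\end{proof}

\section{Goldblatt--Thomason-style Theorem for Single Formulas}\label{sec:gt}

By Theorem \ref{thm:main}, the conditions of Theorem \ref{thm:old} do not guarantee a modal correspondent, even for basic elementary classes. In this section we strengthen reflection of ultrafilter extensions so that they do. The methods here are standard. We combine the ultraproduct criterion for finite axiomatisability, which Goldblatt \cite{Gol} developed for general frames, with the saturation argument of \cite{Fine,vB93} as adapted to $\MLp$ in \cite{SV}. The name of the next construction is borrowed from a related operation on pointed models due to Venema \cite{Ven}.

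\begin{definition}
Let $\fF_i$, $i\in I$, be unimodal frames with domains $W_i$, and let $\mathcal{U}$ be an ultrafilter on $I$. Let $(\fF,A)$ be the ultraproduct over $\mathcal U$ of the general frames $(\fF_i,\mathcal{P}(W_i))$. We call $A_+$ an \emph{ultrafilter union} of the frames $\fF_i$. A class \emph{reflects ultrafilter unions} if it contains some $\fF_i$ whenever it contains an ultrafilter union of them.
\end{definition}

When $I$ is a singleton, the ultrafilter union is the ultrafilter extension.

\begin{theorem}\label{thm:gt}
Let $\LL$ be $\ML$ or $\MLp$. For an elementary class $\cC$ of unimodal frames, the following are equivalent.
\begin{itemize}
\item[(i)] $\cC$ is defined by one $\LL$-formula.
\item[(ii)] $\cC$ is $\LL$-definable and is defined by one $\MLu$-formula.
\item[(iii)] $\cC$ is closed under generated subframes and bounded morphic images, and reflects ultrafilter unions. Moreover, it is closed under disjoint unions if $\LL=\ML$, and it reflects finitely generated subframes if $\LL=\MLp$.
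\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). In view of Theorem \ref{thm:old}, only reflection of ultrafilter unions needs proof. If the defining formula is refuted in every $\fF_i$, then it is refuted in $(\fF,A)$ by \L o\'s's theorem, and hence in $A_+$ by Proposition \ref{prop:gen}.

Assume (iii), and suppose that (i) fails. List the $\LL$-formulas valid in $\cC$ as $\gamma_0,\gamma_1,\dots$, and choose frames $\fF_i\notin\cC$ with $\fF_i\Vdash\gamma_0\land\dots\land\gamma_i$. Form $(\fF,A)$ over a non-principal ultrafilter on $\omega$. It validates every $\gamma_i$. We will show that $A_+\in\cC$, which contradicts reflection of ultrafilter unions.

It suffices to show that $\cC$ contains the subframe of $A_+$ generated by any points $u_1,\dots,u_k$. If $\LL=\ML$, we may take $k=1$, since every frame is a bounded morphic image of the disjoint union of its point-generated subframes. Let $W$ be the domain of $\fF$. Take a letter $p_X$ for each $X\in A$, and let $\Delta$ consist of the formulas
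\[
p_{X\cap Y}\leftrightarrow(p_X\land p_Y),\qquad p_{W\setminus X}\leftrightarrow\neg p_X,\qquad p_{\Diamond X}\leftrightarrow\Diamond p_X\qquad(X,Y\in A).
\]
Put $\Sigma_i=\{p_X\mid X\in u_i\}\cup\{\Box^j\delta\mid j\in\omega,\ \delta\in\Delta\}$ for $1\le i\le k$. Let each $\sigma_i$ be a finite conjunction of members of $\Sigma_i$. The valuation $p_X\mapsto X$ refutes $\U\neg\sigma_1\lor\dots\lor\U\neg\sigma_k$ in $(\fF,A)$. After renaming letters this is an $\MLp$-formula, and for $k=1$ it is valid in the same models as $\neg\sigma_1\in\ML$. So it is not valid in $\cC$. In other words, some model on a frame in $\cC$ satisfies each $\sigma_i$ at some point.

Since $\cC$ is elementary, compactness gives a model on a frame in $\cC$ with points $w_i$ satisfying $\Sigma_i$. We may assume that this model is $\omega$-saturated. Let $\fG\in\cC$ be the subframe generated by $w_1,\dots,w_k$. Then $\Delta$ is true throughout $\fG$. Hence $f(w)=\{X\in A\mid p_X\text{ is true at }w\}$ is an ultrafilter for each $w$ in $\fG$, and $wRv$ implies $f(w)Rf(v)$. If $f(w)Ru$, then each finite subset of $\{p_X\mid X\in u\}$ is true at a successor of $w$. By saturation, $w$ has a successor $v$ with $f(v)=u$. Thus $f$ is a bounded morphism with $f(w_i)=u_i$. Its image is the subframe generated by $u_1,\dots,u_k$, which therefore belongs to $\cC$.
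\end{proof}

Applying the theorem to $\cP^\circ$, we obtain the following.

\begin{corollary}\label{cor:univ}
The class $\cP^\circ$ is not defined by any single $\MLu$-formula. Moreover, ultrafilter unions cannot be replaced by ultrafilter extensions in Theorem \ref{thm:gt}, even for basic elementary classes.
\end{corollary}

\section{Definability within Finite Frames}\label{sec:fin}

A set of formulas defines a class \emph{within the finite frames} if the class consists of the finite frames that validate it. Within the finite \emph{transitive} frames, closure under generated subframes and bounded morphic images characterises $\MLp$-definability \cite[Section 6]{SV}. Adding finite disjoint unions characterises $\ML$-definability \cite{vB93}. For arbitrary finite frames, van Benthem \cite{vB89} uses a local form of bounded morphism. We show that ordinary bounded morphisms do not suffice even when the class is given by one first-order sentence.

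\begin{definition}
Let $\cE$ be the class of frames $(W,a,b,g,h)$ in which $a,b,g,h$ are partial functions with a common domain, no point is fixed by all four, and each of the equations
\begin{equation}\label{eq:mon}
gax=x,\qquad gbx=x,\qquad hax=x,\qquad hbx=ax
\end{equation}
holds whenever its left side is defined.
\end{definition}

\begin{lemma}\label{lem:E}
The finite members of $\cE$ are closed under generated subframes, finite disjoint unions and bounded morphic images.
\end{lemma}

\begin{proof}
The first two claims are clear. All conditions except the absence of a common fixed point are modally definable; for instance, the last equation corresponds to $\dm{b}\dm{h}p\to\dm{a}p$. So these conditions pass to bounded morphic images.

Suppose that such an image of a finite frame in $\cE$ has a common fixed point. Its preimage is a finite non-empty set $X$ on which all four functions are defined, and they map $X$ into itself. By finiteness, the first three equations show that on $X$ they are bijections with $a=b$ and $g=h=a^{-1}$. The last equation then makes $a$ the identity on $X$. So every point of $X$ is a common fixed point, a contradiction.
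\end{proof}

\begin{theorem}\label{thm:fin}
There is a first-order sentence about one binary relation whose finite models are closed under generated subframes, finite disjoint unions and bounded morphic images, but do not form a class that is $\ML$- or $\MLp$-definable within the finite frames.
\end{theorem}

\begin{proof}
Let $\cC$ consist of the finite members of the basic elementary class $\cE^\circ$. Bounded morphisms preserve and reflect the truth of letterless formulas. Hence a bounded morphism $\fG_1\to\fG_2$ restricts to a bounded morphism $\fG_1^\circ\to\fG_2^\circ$, which is surjective if the original map is. The operation $\fG\mapsto\fG^\circ$ likewise respects generated subframes and disjoint unions. So $\cC$ has the three closure properties by Lemma \ref{lem:E}.

Let $\mathfrak{B}_n$ consist of the binary words of length at most $n$. On words of length less than $n$, define
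\[
a(w)=0w,\quad b(w)=1w,\quad g(0w)=g(1w)=h(0w)=w,\quad h(1w)=0w,
\]
and let $g$ and $h$ fix the empty word. Then $\mathfrak{B}_n\in\cE$. Let $\mathfrak{O}\notin\cE$ be the one-point frame in which all four functions are the identity. In $\mathfrak{B}_n$ all four functions are defined at each point reached from the empty word in fewer than $n$ steps. Under a constant valuation, the empty word therefore agrees with the point of $\mathfrak{O}$ on formulas of modal depth at most $n$. So an $\ML$-formula valid in all $\mathfrak{B}_n$ is valid in $\mathfrak{O}$. By \eqref{eq:flat}, every $\ML$-formula valid in $\cC$ is valid in the finite frame $\mathfrak{O}^\bullet\notin\cC$.

If a clause $\U\psi_1\lor\dots\lor\U\psi_k$ is valid in $\cC$, then so is some $\psi_i$, since otherwise a disjoint union of $k$ countermodels would refute the clause. Thus every $\MLp$-formula valid in $\cC$ is valid in $\mathfrak{O}^\bullet$ as well.
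\end{proof}

\section{Consequences for Team-Based Logics}\label{sec:teams}

We refer to \cite[Section 7]{SV} for the definitions of the logics in this section. The translations of Sano and Virtema \cite[Sections 8 and 9]{SV} work one formula at a time, and they divide these logics into two groups.
\begin{itemize}
\item[(A)] Each formula of modal inclusion logic, or of its extended version, is valid in the same frames as some $\ML$-formula, and conversely.
\item[(B)] The same holds with $\MLp$ in place of $\ML$ for modal dependence logic, its extended version, modal logic with intuitionistic disjunction, and modal team logic.
\end{itemize}
Theorem \ref{thm:gt} and Corollary \ref{cor:univ} therefore yield the following.

\begin{corollary}
An elementary class of frames is defined by one formula of a logic in group (A) iff it satisfies condition (iii) of Theorem \ref{thm:gt} for $\ML$. It is defined by one formula of a logic in group (B) iff it satisfies that condition for $\MLp$.
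\end{corollary}

\begin{corollary}
In each of these six logics, the basic elementary class $\cP^\circ$ is defined by a set of formulas but not by any finite set.
\end{corollary}

Likewise, none of the six logics defines the class of Theorem \ref{thm:fin} within the finite frames.

\section{Conclusion}

A first-order sentence may correspond to a canonical formula, to a modal formula, or to a set of modal formulas. We have shown that each of these conditions is strictly weaker than the one before it. The Goldblatt--Thomason theorem describes the last of them, and replacing ultrafilter extensions by ultrafilter unions describes the middle one. For modally definable elementary classes, neither the universal modality nor team semantics changes which classes need infinitely many formulas.

Our constructions leave two questions open.
\begin{itemize}
\item Is every modally definable basic elementary class defined by a set of formulas in finitely many letters? For $\cP^\circ$ three letters suffice.
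\item Do Theorems \ref{thm:main} and \ref{thm:can} have analogues for transitive frames, or for intuitionistic logic? Our axioms use the converse of $s$ to carry loops from one level to another.
\end{itemize}

\end{document}
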